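\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title{Statistical Inference for Misspecified Contextual Bandits\\ without Policy Convergence}
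\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contextual bandits revise their assignment probabilities during an experiment, and under a misspecified reward model these probabilities need not settle down. Existing Wald-type inference for moment-defined targets therefore asks for a stable policy or for accurate estimates of the conditional variances. We show that neither is needed. From the logged contexts, actions, outcomes and realized propensities, we build an estimator with an asymptotically standard normal pivot, uniformly over all adaptive policies above an exploration floor. The floor may be any sequence with a divergent sum, and this condition is necessary.

Along the realized trajectory, the confidence ellipsoid is asymptotically no larger, in any direction, than the possibly invalid sandwich ellipsoid of the inverse-probability-weighted Z-estimator (IPW-Z). This holds up to an additive term that is negligible under fixed overlap and whose exponent is sharp. For convergent policies the two estimators are asymptotically equivalent. In the Gaussian two-armed bandit, no uniformly valid interval is as short as ours on all piecewise constant designs and shorter on one. The main tool is a matrix Riccati recursion that controls the quadratic variation of an arbitrary sequence of scores.
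\end{abstract}

\section{Introduction}

Experiments in mobile health, recommendation and education often assign treatments with a contextual bandit algorithm, which updates its assignment probabilities as outcomes arrive. The reward model inside the algorithm is usually chosen for convenience. The analyst who later studies the data seldom has a more credible one. It is then natural to define the target by a population moment equation and to make no assumption on the law of the outcome given the context.

Guo and Xu \cite{GX25} developed this approach. Their main theorem states that the IPW-Z estimator is asymptotically normal if the assignment probabilities are bounded below by a constant and converge to a deterministic limit. They also showed by simulation that LinUCB can fail to converge under misspecification, and that normality then fails too. This is a real obstacle, since the analyst rarely chooses the algorithm and cannot verify convergence from one run.

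This paper takes up the resulting question: \textbf{is asymptotically exact inference possible from the log alone, for every behavior policy, without enlarging the confidence set?} We show that it is. Existing stabilization methods try to predict the variance of the next score. We instead keep account of the variance already spent, and let that account determine the next weight.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{Normality for all policies.} Theorem~\ref{thm:main}(i) removes policy convergence and puts no other stability condition in its place. It needs $2+\delta$ moments, and it allows any exploration floor $\epsilon_t$ with $\sum_t\epsilon_t=\infty$, including $\epsilon_t\asymp1/t$. The policy is never evaluated at an unobserved context or action.
\item \textbf{No loss of precision.} Our covariance matrix is dominated, in the positive semidefinite order, by the IPW-Z sandwich matrix computed from the same data, up to a small ridge (Theorem~\ref{thm:main}(ii),(iii)). For convergent policies we recover the limit law of \cite{GX25} (Theorem~\ref{thm:stable}). For drifting policies our interval can be much shorter (Theorem~\ref{thm:drift}).
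\item \textbf{Matching lower bounds.} The exploration condition and the exponent of the ridge cannot be improved (Proposition~\ref{prop:lower}). The length of our interval is admissible among uniformly valid intervals (Theorem~\ref{thm:opt}).
\item \textbf{Technical contributions.} Lemma~\ref{lem:weights} is a deterministic statement about arbitrary sequences of positive semidefinite matrices. It supplies predictable weights that normalize their sum and also preserve the covariance ordering.
\end{itemize}

\subsection{Related work}

One line of work keeps the unweighted estimator and restricts the policy. Besides \cite{GX25}, it includes the revision \cite{GX26}, which allows arm-specific decay provided the rescaled inverse propensities converge to a deterministic limit. Self-normalized intervals are studied in \cite{Saco,LBKRK}; the result in \cite{LBKRK} assumes that the average conditional variance converges, possibly to a random limit.

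A second line divides each score by an estimate of its conditional standard deviation. This idea goes back to \cite{LvdL}, and was developed for bandits in \cite{Hadad,Zhan,Bibaut} and for misspecified M-estimation in \cite{LDR}. The closest result is that of Leiner, Bibaut, Kallus, Ramdas and Khamaru \cite{LBKRK}. They treat scalar functionals with infinite-dimensional nuisances, which we do not cover. They assume known policy densities, importance ratios of order $T^{1/3}$, and variance estimates with $T^{-1}\sum_t\sigma_t^2/\hat\sigma_t^2\pto1$, and they propose a plug-in estimator based on reweighted past scores. Our recursion enforces the analogue of this last condition by feedback. Whitehouse, Brunskill and Syrgkanis \cite{WBS} allow floors $t^{-\beta}$ with $\beta<1$ for the value of policy improvement, using known assignment kernels and a convergent variance estimator. Confidence sequences \cite{WS} allow arbitrary policies, but are conservative at a fixed horizon.

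Several ingredients of our method have earlier sources. Spending a fixed variance budget is the principle of self-designing trials \cite{Fisher}, the inverse normal test \cite{LW}, and the stick-breaking weights of \cite{Hadad}. Recursive predictable weights appear for correctly specified linear models in \cite{Desh,Ying}. That forecasts can be right on average for any sequence is the theme of calibration \cite{FV}. Our recursion is a variant of the covariance update of the Kalman filter \cite{Kalman}. The proof of Theorem~\ref{thm:opt} uses the conditional error principle \cite{PH,MS}; optimality under conditional coverage is studied in \cite{CA}.

\paragraph*{Section layout} Section~\ref{sec:setup} gives the setup, Section~\ref{sec:main} the estimator and its guarantees, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:ex} returns to the examples. All proofs are in the appendices.

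\section{Problem Setup}\label{sec:setup}

Round $t=1,\dots,T$ has three stages.
\begin{itemize}
\item \textbf{Context:} a context $X_t$ is observed.
\item \textbf{Action:} $A_t\in\{1,\dots,K\}$ is drawn from $\pi_t(\cdot\mid X_t,\cH_{t-1})$, where $\cH_{t-1}$ is the history. Only the number $\pi_t:=\pi_t(A_t\mid X_t,\cH_{t-1})$ is logged.
\item \textbf{Outcome:} the potential outcome $Y_t=Y_t(A_t)$ is observed.
\end{itemize}

\begin{assumption}\label{a:env}
The vector $(X_t,Y_t(1),\dots,Y_t(K))$ has law $\mathcal P$ and is independent of $\cH_{t-1}$. Given $(\cH_{t-1},X_t)$, the action $A_t$ is independent of the potential outcomes.
\end{assumption}

Both $\mathcal P$ and the policy may depend on $T$, while dimensions and the constants in our assumptions do not. Our limit theorems are therefore uniform over laws and policies. We write $\|\cdot\|$ for the Euclidean or operator norm, $\preceq$ for the positive semidefinite order, and $\lesssim$ for inequality up to a constant.

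\subsection{Inference Targets}

For known functions $g_a$, let $\theta_a^*\in\RR^d$ solve $\EE g_a(X,Y(a);\theta_a^*)=0$, and stack these vectors into $\theta^*$. The target is $\psi^*=D\theta^*\in\RR^q$ for a fixed matrix $D$. The choice $D=I$ gives joint inference on all arms. The three examples of \cite{GX25} are as follows.

\begin{example}[Misspecified linear bandits]\label{ex1}
$g_a=x(y-x^\top\theta)$ defines the best linear predictor of $Y(a)$.
\end{example}
\begin{example}[Noisy contexts]\label{ex2}
$g_a=xy-(xx^\top-\Sigma_e)\theta$ defines the regression coefficient on a latent state measured with error covariance $\Sigma_e$.
\end{example}
\begin{example}[Off-policy evaluation]\label{ex3}
With $g_a=\pi^e(a\mid x)y-\theta$ and $D=(1,\dots,1)$, the target is the value of the policy $\pi^e$.
\end{example}

\subsection{Challenge}

Let $Z_t(\theta)$ be the vector with blocks
\[
Z_{t,a}(\theta)=\frac{1_{\{A_t=a\}}}{\pi_t}\big\{g_a(X_t,Y_t;\theta_a)-h_{t,a}(X_t)\big\}+h_{t,a}(X_t).
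\]
Here $h_{t,a}$ is an optional control variate fitted on $\cH_{t-1}$; the default is $h_{t,a}=0$. When all propensities are positive, Assumption~\ref{a:env} shows that $\EE[Z_t(\theta)\mid\cH_{t-1}]=G(\theta)$, the stack of the population moments. Put $J=\nabla G(\theta^*)$.

Fix deterministic design weights $\rho_t>0$ with $\sum_t\rho_t=1$. Let $\hat\theta^Z$ minimize $\|\sum_t\rho_tZ_t(\theta)\|$ over $\Theta=\{\theta:\max_a\|\theta_a\|\le R\}$, and define
\[
\hat J=\sum_t\rho_t\nabla Z_t(\hat\theta^Z),\qquad
\hat V^Z=D\hat J^{-1}\Big[\sum_t\rho_t^2Z_t(\hat\theta^Z)Z_t(\hat\theta^Z)^\top\Big]\hat J^{-\top}D^\top .
\]
For $\rho_t=1/T$ and $h=0$, these are the IPW-Z estimator and the sandwich covariance of \cite{GX25}. The leading term of $D\hat\theta^Z-\psi^*$ is the martingale $\sum_t\xi_t^*$, where
\[
\xi_t^*=-\rho_tDJ^{-1}Z_t(\theta^*),\qquad \EE[\xi_t^*\xi_t^{*\top}\mid\cH_{t-1}]=:\rho_t^2V_t .
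\]
Without policy convergence, $\sum_t\rho_t^2V_t$ is random and depends on the martingale itself, so normality can fail. Moreover $V_t$ may change arbitrarily from one round to the next, and the log contains only one observation from each round. It cannot in general be estimated.

\section{Statistical Inference Guarantees}\label{sec:main}

The following conditions are imposed for every arm $a$, with constants $R,L,r_0>0$.

\begin{assumption}[Well-separated solution]\label{a:sep}
$\|\theta_a^*\|\le R$. For every $\eta>0$ there is $c_\eta>0$ such that $\|\EE g_a(X,Y(a);\theta)\|\ge c_\eta$ whenever $\|\theta\|\le R$ and $\|\theta-\theta_a^*\|>\eta$.
\end{assumption}

\begin{assumption}[Moments]\label{a:mom}
For some $p>2$, $\EE\|g_a(X,Y(a);\theta_a^*)\|^p\le L$ and $\EE[\|h_{t,a}(X_t)\|^p\mid\cH_{t-1}]\le L$.
\end{assumption}

\begin{assumption}[Smoothness]\label{a:smooth}
$g_a$ is twice differentiable in $\theta$, and $\|J^{-1}\|\le L$. For $\|\theta\|\le R$, $\|\nabla g_a(x,y;\theta)\|\le\phi(x,y)$. For $\|\theta-\theta_a^*\|\le r_0$, the second derivatives are bounded by $\Phi(x,y)$. Finally, $\EE\phi(X,Y(a))^2\le L$ and $\EE\Phi(X,Y(a))\le L$.
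\end{assumption}

\begin{assumption}[Exploration]\label{a:expl}
For a known $n=n_T\to\infty$, almost surely $\pi_t(a\mid X_t,\cH_{t-1})\ge n\rho_t$ for all $t\le T$.
\end{assumption}

\begin{remark}
For $h=0$, Assumptions~\ref{a:sep}--\ref{a:smooth} follow from those of \cite{GX25}, which also require a fourth moment and a bounded conditional second moment. Assumption~\ref{a:expl} holds for any known floor $\epsilon_t$ with $\sum_t\epsilon_t=\infty$: take $n=\sum_{t\le T}\epsilon_t$ and $\rho_t=\epsilon_t/n$. Arms that do not enter the target may be left out of $Z_t$ and then need no floor.

We speak of \emph{fixed overlap} when all propensities are at least a constant $\pi_{\min}$, $\rho_t=1/T$, and $T/\log T\le n\le T\pi_{\min}$. The choice $n=T/\log T$ does not require knowing $\pi_{\min}$.
\end{remark}

Fix $\gamma\in(1/2,\,1-1/p)$, and set $\tau=n^{-\gamma}$ and $m=\log^4n$. The estimator is computed in three steps.

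\begin{enumerate}
\item \textbf{Pilot.} Let $T_0$ be the first time at which $\sum_{t\le T_0}\rho_t\ge1/\log n$. Compute $\tilde\theta$ and $\tilde J$ like $\hat\theta^Z$ and $\hat J$, using rounds $t\le T_0$ with weights rescaled to sum to one. (A singular $\tilde J$ or $\hat J$ may be replaced by $I$.) For $t>T_0$ put
\[
\xi_t=-\rho_tD\tilde J^{-1}Z_t(\tilde\theta),\qquad \Xi_t=\xi_t\xi_t^\top+\tau^2\rho_tI .
\]
\item \textbf{Weights.} Start from $u_{T_0}=n^{-1/2}$, $B_{T_0}=\tau^{-1}I$ and $Q_{T_0}=\tau^{-2}I$. For $t>T_0$, let $u_t=u_{t-1}+\rho_t$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
P_t&=Q_{t-1}+m\rho_tB_{t-1}^\top B_{t-1}, &\qquad W_t&=B_{t-1}^{-\top}P_t,\\
u_tB_t&=u_{t-1}B_{t-1}+\rho_tW_t, & Q_t&=(P_t^{-1}+m\Xi_t)^{-1}.
\end{aligned}
\end{equation}
\item \textbf{Output.} With $\Gamma=u_TB_T$, and $\zeta_t\sim\cN(0,I_q)$ independent of each other and of the data, set
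\[
\hat\psi=D\tilde\theta+\Gamma^{-1}\sum_{t>T_0}W_t\big(\xi_t+\tau\sqrt{\rho_t}\,\zeta_t\big),\qquad \hat V=(\Gamma^\top\Gamma)^{-1}.
\]
\end{enumerate}
The weight $W_t$ depends only on earlier rounds. The proof of the main theorem is in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:env}--\ref{a:expl}, the following hold for every behavior policy.
\begin{enumerate}
\item[(i)] $\Gamma(\hat\psi-\psi^*)\dto\cN(0,I_q)$.
\item[(ii)] $\hat V\preceq(1+o_p(1))\big(\hat V^Z+n^{-2\gamma}I\big)$. In particular, $\hat V=O_p(1/n)$.
\item[(iii)] Suppose that almost surely $\rho_tV_t\succeq\ell_T\,n^{-2\gamma}I$ for all $t>T_0$, where $\ell_T\to\infty$. Then (i) also holds with $\zeta_t=0$, and
\[
\hat V\preceq(1+o_p(1))\,\hat V^Z .
\]
\end{enumerate}
\end{theorem}

By (i), the ellipsoid $\{\psi:\|\Gamma(\hat\psi-\psi)\|^2\le\chi^2_{q,1-\alpha}\}$ has limiting coverage exactly $1-\alpha$. In case (iii) it is not randomized, and it fits asymptotically inside a translate of the sandwich ellipsoid. Case (iii) includes fixed overlap whenever $V_t\succeq cI$ for a constant $c>0$. For $h=0$, this bound holds if $D$ has full row rank and the covariance matrices of $g_a(X,Y(a);\theta_a^*)$ are uniformly positive definite.

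\emph{The role of the recursion.} The following heuristic explains the proof. Take $q=1$ and freeze $B_t=B$. To first order, \eqref{eq:rec} gives
\[
W_{t+1}-W_t\approx mB\,(\rho_t-W_t^2\Xi_t),\qquad W_{t+1}^{-1}-W_t^{-1}\approx mB\,(\Xi_t-\rho_tW_t^{-2}).
\]
Both left sides telescope, and $m$ is large. The first relation yields $\sum W_t^2\Xi_t\approx1$, which gives normality. The second yields $\sum\rho_tW_t^{-2}\approx\sum\Xi_t$, which gives the variance comparison by Jensen's inequality. For $q>1$ that inequality is not available for general matrices. We therefore make $W_tB_{t-1}^{-1}$ symmetric, so that it can be applied one eigenvalue at a time.

\emph{Comparison to prior work.} The next result shows that nothing is lost when the policy is stable. Its proof is in Appendix~\ref{app:stable}.

\begin{theorem}\label{thm:stable}
Suppose Assumptions~\ref{a:env}--\ref{a:expl} hold with fixed overlap and $V_t\succeq cI$, and take $\zeta_t=0$. If $T^{-1}\sum_t\|V_t-V\|\pto0$ for a possibly random symmetric matrix $V$, then $T\hat V-V\pto0$ and
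\[
\hat\psi=\psi^*+\sum_{t=1}^T\xi_t^*+o_p(T^{-1/2}).
\]
\end{theorem}

This is the linear expansion of the IPW-Z estimator. To relate the hypothesis to policy convergence, fix $\mathcal P$, take $h=0$, and suppose $\pi_t(a\mid X_t,\cH_{t-1})-\bar\pi(a\mid X_t)\pto0$ for each $a$. H\"older's inequality gives $\EE\|V_t-V\|\to0$, where
\[
V=DJ^{-1}\operatorname{diag}_a\Big(\EE\frac{g_ag_a^\top}{\bar\pi(a\mid X)}\Big)J^{-\top}D^\top
\]
and $g_a$ is evaluated at $\theta_a^*$. For $D=I$ this is the covariance in \cite[Theorem~3.3]{GX25}.

\subsection{Precision under Non-convergent Policies}

For a scalar target we can quantify the gain over the sandwich. Given a partition $\cC=(\cC_1,\dots,\cC_M)$ of the rounds, let $\bar V_l$ be the average of $V_t$ over $\cC_l$, and set
\[
s(\cC)=\frac1T\sum_{l=1}^M|\cC_l|\,\bar V_l^{-1/2}\ \ge\ \Big(\frac1T\sum_tV_t\Big)^{-1/2}.
\]
The right side is the precision that the sandwich reports. The next theorem is proved in Appendix~\ref{app:drift}.

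\begin{theorem}\label{thm:drift}
Suppose Assumptions~\ref{a:env}--\ref{a:expl} hold with fixed overlap, $q=1$ and $V_t\ge c$. Take $\zeta_t=0$ and fix $M$.
\begin{enumerate}
\item[(a)] If $\cC$ consists of $M$ consecutive blocks whose lengths differ by at most one, then $(T\hat V)^{-1/2}\ge s(\cC)-o_p(1)$.
\item[(b)] Let $\cC$ be any partition for which the cell containing $t$ is $\cH_{t-1}$-measurable. Run a separate copy of \eqref{eq:rec} on each cell, and let $\Gamma$ be the sum of the final values of $u_tB_t$. Then $\Gamma(\hat\psi-\psi^*)\dto\cN(0,1)$ and $(T\hat V)^{-1/2}\ge s(\cC)-o_p(1)$.
\end{enumerate}
\end{theorem}

In (a) the estimator does not use the partition. Part (b) lets one use a variance forecast $\hat\sigma_t^2$, such as those of \cite{Bibaut,LBKRK}, by rounding it to a fine finite grid and using the result as the cell label. If $T^{-1}\sum_t|\hat\sigma_t^2-V_t|\pto0$, then $s(\cC)$ is within any prescribed tolerance of $T^{-1}\sum_tV_t^{-1/2}$, the precision of exact variance stabilization. If the forecast is wrong, the interval is still valid and asymptotically no longer than the sandwich interval.

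\begin{remark}[Scope]
The results are asymptotic, and we have not tuned the logarithmic factors for finite samples. Since $\Gamma$ is random, a marginal interval should be computed by running the method with $q=1$. Outside case (iii), the guarantee uses the auxiliary noise $\zeta_t$.
\end{remark}

\section{Limits of Inference}\label{sec:lower}

In this section $K=2$, $h=0$, and the target is $\EE Y(1)$. We first show that the exploration condition and the exponent in Theorem~\ref{thm:main} are sharp. The proof is in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
(a) Let $\epsilon_t\le1/2$ and $\sum_t\epsilon_t<\infty$. Under the policy $\pi_t(1)=\epsilon_t$, no estimator is consistent for all $\theta$ in the model $Y(1)\sim\cN(\theta,1)$.

(b) Let $p>2$, $n\to\infty$, $n\le T/2$ and $\rho_t=1/T$. There are a stationary policy satisfying Assumption~\ref{a:expl} and two laws with $\EE|Y(1)|^p\le2$ having the following property. Take any interval with asymptotic coverage at least $0.9$ under both laws. Under the first law, with probability at least $0.7-o(1)$, its length is at least $(10n)^{-(1-1/p)}$ while $\hat V^Z\le3/T$.
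\end{proposition}

Thus, when $n^{1-1/p}=o(\sqrt T)$, no uniformly valid method satisfies Theorem~\ref{thm:main}(ii) with $\gamma>1-1/p$. We do not settle the endpoint $\gamma=1-1/p$.

We next turn to the leading constant. Suppose there are no contexts, $Y(1)\sim\cN(\theta,1)$ with $\theta\in[-1,1]$, and $Y(2)\sim\cN(0,1)$. Let $\Pi$ be the class of all policies with propensities at least $\pi_{\min}$, and let $z$ be the $1-\alpha/2$ standard normal quantile. A \emph{step design} $\br=(r_1,\dots,r_k)\in[\pi_{\min},1-\pi_{\min}]^k$ plays arm~1 with probability $r_i$ in the $i$th of $k$ equal blocks, up to rounding. Put
\[
\sigma(\br)=\Big(\frac1k\sum_i\sqrt{r_i}\Big)^{-1},\qquad \br^{(j)}=(r_1,\dots,r_j,r_j,\dots,r_j).
\]

\begin{definition}
Let $\cI_T$ be an interval computed from the log, possibly with independent randomization. It is \emph{honest} if $\liminf_T\inf_{\theta,\pi\in\Pi}\PP(\theta\in\cI_T)\ge1-\alpha$. It has \emph{scale at most $s$} under $\br$ if $\sqrt T|\cI_T|\le2zs+o_p(1)$ under that design, with $\theta$ drawn uniformly from $[-1,1]$.
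\end{definition}

Our interval is honest by Theorem~\ref{thm:main}. By Theorem~\ref{thm:drift}(a), it has scale at most $\sigma(\br)$ under every step design. The next result, proved in Appendix~\ref{app:opt}, shows that this cannot be improved.

\begin{theorem}\label{thm:opt}
Let $\cI_T$ be honest and have scale at most $\sigma(\br^{(j)})$ under $\br^{(j)}$ for every $j<k$. If it has scale at most $s$ under $\br$, then $s\ge\sigma(\br)$.
\end{theorem}

In particular, an honest interval that is efficient under constant designs cannot beat ours under a design with one switch at the midpoint. So no honest interval attains the fixed-design bound $(k^{-1}\sum_ir_i)^{-1/2}$ on all step designs. For $\br=(0.5,0.01)$, that bound is $1.98$, our scale is $2.48$, and the IPW-Z scale is $7.14$.

\section{Examples}\label{sec:ex}

In all three examples $g_a$ is affine in $\theta$. Hence we may take $\Phi=0$, and Assumption~\ref{a:sep} holds for large $R$ once $J$ is invertible. Take $h=0$.

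\paragraph{Misspecified linear bandits.} Theorem~\ref{thm:main} applies to Example~\ref{ex1} if $\EE XX^\top$ is invertible, $\EE\|X\|^4<\infty$, and the score has $p>2$ moments. This covers the non-convergent clipped LinUCB experiment of \cite[Section~3.1]{GX25}.

\paragraph{Noisy contexts.} The same conditions suffice for Example~\ref{ex2}, with $\EE XX^\top-\Sigma_e$ in place of $\EE XX^\top$. Neither example requires bounded contexts.

\paragraph{Off-policy evaluation.} Example~\ref{ex3} requires only $\EE|Y(a)|^p<\infty$. Suppose the floor is proportional to $t^{-\beta}$. Taking $\rho_t\propto t^{-\beta}$ gives exact limiting coverage for all $\beta\le1$. The length is $O_p(T^{-(1-\beta)/2})$ for $\beta<1$ and $O_p((\log T)^{-1/2})$ for $\beta=1$. If $\beta<(p-2)/(2p-2)$ and $V_t\ge c$, then equal weights and $\gamma$ close to $1-1/p$ put us in case (iii).

\appendix

\section{Proofs of Main Theorems}

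We use two standard facts about a square-integrable martingale difference array $\eta_t\in\RR^q$ with predictable variation $\Omega=\sum_t\EE[\eta_t\eta_t^\top\mid\mathcal F_{t-1}]$.
\begin{itemize}
\item If $\Omega\pto I$ and $\sum_t\EE\|\eta_t\|^p\to0$ for some $p>2$, then $\sum_t\eta_t\dto\cN(0,I)$. This follows from \cite[Theorem~2.2]{Dvo} and the Cram\'er--Wold device.
\item For $x,y>0$, $\PP(\|\sum_t\eta_t\|>x)\le y/x^2+\PP(\tr\Omega>y)$. This follows by stopping before the trace exceeds $y$ and applying Chebyshev's inequality.
\end{itemize}

Put $\Lambda_t=\|Z_t(\theta^*)\|+\phi(X_t,Y_t)/\pi_t$. For $f\ge0$ and $k\ge1$, Assumptions~\ref{a:env} and \ref{a:expl} give
\[
\EE\big[1_{\{A_t=a\}}\pi_t^{-k}f(X_t,Y_t)\mid\cH_{t-1}\big]\le(n\rho_t)^{1-k}\,\EE f(X,Y(a)).
\]
The same calculation applies to the terms involving $h_{t,a}$. Since $n\rho_t\le1$, we obtain
\begin{equation}\label{eq:mom}
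\sum_t\rho_t^2\,\EE\Lambda_t^2\lesssim n^{-1},\qquad \sum_t\EE\|\xi_t^*\|^p\lesssim n^{1-p}.
\end{equation}

We also need three lemmas, which are proved in Appendix~\ref{app:aux}. The first involves no probability.

\begin{lemma}\label{lem:weights}
Let $\tau>0$, $m\ge4$ and $0<u_0\le1/2$. Let $\rho_1,\dots,\rho_N\ge0$ satisfy $m\rho_t\le u_0/10$ and $u_N\le1$, and let $\Xi_t\succeq\tau^2\rho_tI$ be arbitrary symmetric $q\times q$ matrices. Run \eqref{eq:rec} from $B_0=\tau^{-1}I$ and $Q_0=\tau^{-2}I$. Put $\varepsilon=20q\log(2/u_0)/\sqrt m$ and $\beta=3m\tau^{-2}\max_t\|\Xi_t\|$. Then:
\begin{enumerate}
\item[(a)] $\|W_t\|\le3m^{1/4}/\tau$;
\item[(b)] $(u_N-u_0-\varepsilon)I\preceq\sum_tW_t\Xi_tW_t^\top\preceq(1+\beta)(u_N-u_0+\varepsilon)I$;
\item[(c)] $\sum_{s<t\le s'}\rho_t(W_t^\top W_t)^{-1}\preceq\sum_{s<t\le s'}\Xi_t+(mQ_s)^{-1}$ for all $0\le s<s'\le N$;
\item[(d)] $u_t(B_t^\top B_t)^{-1}\preceq\sum_{s\le t}\Xi_s+(u_0+1/m)\tau^2I$.
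\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pilot}
Under Assumptions~\ref{a:env}--\ref{a:expl}, each of $\tilde\theta-\theta^*$, $\tilde J-J$, $\hat\theta^Z-\theta^*$ and $\hat J-J$ is $O_p(n^{-1/2}\log n)$.
\end{lemma}

\begin{lemma}\label{lem:qv}
Let $\eta_t$ be an adapted array with $\sum_t\|\eta_t\|^2=O_p(1)$ and $\sum_t\EE\|\eta_t\|^p\to0$ for some $p>2$. Then $\sum_t\big(\eta_t\eta_t^\top-\EE[\eta_t\eta_t^\top\mid\mathcal F_{t-1}]\big)\pto0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Sums run over $T_0<t\le T$ unless stated otherwise. Since $\rho_t\le1/n$, we have $u_T\le1$ and $u_T\to1$. Lemma~\ref{lem:weights} therefore applies for large $n$, with $\varepsilon=O(1/\log n)$ and
\[
\|W_t\|\le w:=3n^\gamma\log n .
\]
Let $\delta=n^{-1/2}\log^2n$. On the $\cH_{T_0}$-measurable event $\{\|\tilde\theta-\theta^*\|+\|\tilde J-J\|>\delta\}$, replace $(\tilde\theta,\tilde J)$ by $(\theta^*,J)$. By Lemma~\ref{lem:pilot}, this alters the output with vanishing probability. We may thus assume that the pilot error is always at most $\delta$.

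\paragraph{Step 1: Linearization.} Let $\Delta_t=\xi_t-\xi_t^*$. Assumption~\ref{a:smooth} gives $\|\Delta_t\|\lesssim\delta\rho_t\Lambda_t$, so by \eqref{eq:mom},
\begin{equation}\label{eq:Delta}
\sum\EE\|\Delta_t\|^2\lesssim\delta^2/n .
\end{equation}
Taylor's theorem gives $G(\tilde\theta)=J(\tilde\theta-\theta^*)+O(\delta^2)$. Hence
\[
\EE[\Delta_t\mid\cH_{t-1}]=-\rho_tD\tilde J^{-1}G(\tilde\theta)=\rho_t(\psi^*-D\tilde\theta+v),\qquad\|v\|\lesssim\delta^2 .
\]
Using $\Gamma=n^{\gamma-1/2}I+\sum\rho_tW_t$, we find
\begin{align*}
\Gamma(\hat\psi-\psi^*)={}&\sum W_t(\xi_t^*+\tau\sqrt{\rho_t}\,\zeta_t)+n^{\gamma-1/2}(D\tilde\theta-\psi^*)\\
&+\sum\rho_tW_tv+\sum W_t\big(\Delta_t-\EE[\Delta_t\mid\cH_{t-1}]\big).
\end{align*}
The last three terms are $O(n^{\gamma-1/2}\delta)$, $O(w\delta^2)$ and $O_p(w\delta/\sqrt n)$. Each is of order $n^{\gamma-1}$ times a power of $\log n$, so
\begin{equation}\label{eq:lin}
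\Gamma(\hat\psi-\psi^*)=\sum W_t(\xi_t^*+\tau\sqrt{\rho_t}\,\zeta_t)+o_p(1).
\end{equation}

\paragraph{Step 2: Proof of (i).} By \eqref{eq:mom} and \eqref{eq:Delta}, $\max_t\|\xi_t\|=O_p(n^{-1+1/p}+\delta/\sqrt n)$. Since $\gamma<1-1/p$, this gives $\beta\pto0$ in Lemma~\ref{lem:weights}. Part (b) of that lemma then yields $\sum W_t\Xi_tW_t^\top\pto I$.

Put $H=\tau^2\sum\rho_tW_tW_t^\top$. By \eqref{eq:Delta}, $\sum\|W_t\Delta_t\|^2\pto0$. The Cauchy--Schwarz inequality therefore gives
\[
\sum W_t\xi_t^*\xi_t^{*\top}W_t^\top+H\pto I .
\]
Also $\sum\EE\|W_t\xi_t^*\|^p\lesssim w^pn^{1-p}\to0$. Applying Lemma~\ref{lem:qv} to $W_t\xi_t^*$, we obtain
\begin{equation}\label{eq:pqv}
\sum\rho_t^2W_tV_tW_t^\top+H\pto I .
\end{equation}
The left side is the predictable variation of the martingale in \eqref{eq:lin}, for the filtration enlarged by the $\zeta_t$. The noise terms satisfy
\[
\sum\EE\|\tau\sqrt{\rho_t}\,W_t\zeta_t\|^p\lesssim(\tau w)^pn^{1-p/2}\to0 .
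\]
The martingale central limit theorem now proves (i).

\paragraph{Step 3: Proof of (ii).} Let $\hat\xi_t=-\rho_tD\hat J^{-1}Z_t(\hat\theta^Z)$, so that $\hat V^Z=\sum_{t=1}^T\hat\xi_t\hat\xi_t^\top$. With probability tending to one, $\|\hat\xi_t-\xi_t^*\|\lesssim\delta\rho_t\Lambda_t$ for all $t$. Hence $\hat V^Z=O_p(1/n)$ and $\sum\|\xi_t-\hat\xi_t\|^2=O_p(\delta^2/n)$.

For $\eta>0$ we have $\xi_t\xi_t^\top\preceq(1+\eta)\hat\xi_t\hat\xi_t^\top+(1+\eta^{-1})\|\xi_t-\hat\xi_t\|^2I$. Taking $\eta=1/\log n$ gives
\[
\sum\xi_t\xi_t^\top\preceq(1+o(1))\hat V^Z+o_p(\tau^2)I .
\]
By Lemma~\ref{lem:weights}(d),
\[
\hat V=u_T^{-2}(B_T^\top B_T)^{-1}\preceq u_T^{-3}\Big(\sum\xi_t\xi_t^\top+(1+n^{-1/2}+m^{-1})\tau^2I\Big).
\]
The last two displays prove (ii).

\paragraph{Step 4: Proof of (iii).} The hypothesis gives $\sum\rho_t^2W_tV_tW_t^\top\succeq\ell_TH$, so $H\pto0$ by \eqref{eq:pqv}. Given the data, the noise in \eqref{eq:lin} is centered with covariance $H$. It is therefore $o_p(1)$ and may be omitted. Next,
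\[
\tau\|\Gamma\|\le n^{-1/2}+\tau\sum\rho_t\|W_t\|\le n^{-1/2}+(\tr H)^{1/2}\pto0 .
\]
Since $\hat V\succeq\|\Gamma\|^{-2}I$, we get $\tau^2I\preceq o_p(1)\hat V$. The ridge in (ii) can thus be absorbed into the left side. \qed

\subsection{Proof of Theorem~\ref{thm:stable}}\label{app:stable}

Under fixed overlap, the $V_t$ are uniformly bounded, $T\tau^2\to0$ and $T_0/T\to0$. Let $\cC_0$ be any predictable set of rounds. Apply Lemma~\ref{lem:qv} to $\sqrt T\xi_t^*1_{\{t\in\cC_0\}}$, and use the bounds on $\xi_t-\xi_t^*$ and $\hat\xi_t-\xi_t^*$ above. This gives
\begin{equation}\label{eq:lln}
T\sum_{t\in\cC_0,\,t>T_0}\Xi_t=\frac1T\sum_{t\in\cC_0}V_t+o_p(1),\qquad T\hat V^Z=\frac1T\sum_{t=1}^TV_t+o_p(1).
\end{equation}

Write $\av$ for $T^{-1}\sum_{t>T_0}$. Put $\omega_t=W_t/\sqrt T$ and $\bar\omega=\av(\omega_t)=\Gamma/\sqrt T+o(1)$. By \eqref{eq:pqv} and Step~4, $\av(\omega_tV_t\omega_t^\top)\pto I$. In particular $\av\|\omega_t\|^2=O_p(1)$.

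Theorem~\ref{thm:main}(iii) and \eqref{eq:lln} give $T\hat V\preceq V+o_p(1)I$, and hence $\bar\omega V\bar\omega^\top\succeq(1-o_p(1))I$. Boundedness gives $\av\|V_t-V\|^2\pto0$, so $\av(\omega_tV_t)=\bar\omega V+o_p(1)$ by Cauchy--Schwarz. Expanding the square,
\[
0\preceq\av\{(\omega_t-\bar\omega)V_t(\omega_t-\bar\omega)^\top\}=I-\bar\omega V\bar\omega^\top+o_p(1)\preceq o_p(1)I .
\]
Thus $\bar\omega V\bar\omega^\top\pto I$, which gives $\bar\omega^{-1}=O_p(1)$ and $T\hat V-V\pto0$. Since $V_t\succeq cI$, we also get $\av\|\omega_t-\bar\omega\|^2\pto0$.

Fix $\eta\in(0,1)$, and let $\omega^\circ$ be the mean of $\omega_t$ over $T_0<t\le\eta T$. Then $\omega^\circ-\bar\omega\pto0$, and $\omega^\circ$ is known at time $\eta T$. The martingale $\sqrt T\sum_{t>\eta T}(\omega_t-\omega^\circ)\xi_t^*$ has predictable variation $o_p(1)$, so it is $o_p(1)$.

The martingales $\sqrt T\sum_{T_0<t\le\eta T}\omega_t\xi_t^*$ and $\sqrt T\sum_{t\le\eta T}\xi_t^*$ have predictable variation at most $\eta\,O_p(1)+o_p(1)$, where the $O_p(1)$ term does not depend on $\eta$. Letting $T\to\infty$ and then $\eta\to0$ gives
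\[
\sum_{t>T_0}W_t\xi_t^*=\Gamma\sum_{t=1}^T\xi_t^*+o_p(1).
\]
The expansion now follows from \eqref{eq:lin} and $\Gamma^{-1}=O_p(T^{-1/2})$. \qed

\subsection{Proof of Theorem~\ref{thm:drift}}\label{app:drift}

Here all the matrices in \eqref{eq:rec} are positive scalars, and $(T\hat V)^{-1/2}=\Gamma/\sqrt T$.

(a) Let $U=\sum_{t>T_0}\Xi_t+\tau^2=O_p(1/T)$. Lemma~\ref{lem:weights}(c),(d) give $\sum\rho_tW_t^{-2}\le U$ and $u_tB_t^{-2}\le U$. Write $\cC_l=(t_0,t_1]$ and fix $0<\eta<1/(3M)$.

For large $T$, some $s\in(t_0+\eta T,\,t_0+2\eta T]$ has $W_s^{-2}\le3U/\eta$. Also $u_{s-1}\ge\eta/3$, so $B_{s-1}^{-2}\le3U/\eta$. Since $P_s=B_{s-1}W_s$,
\[
(mQ_s)^{-1}=\Xi_s+(mP_s)^{-1}\le\Xi_s+3U/(m\eta)=\Xi_s+o_p(1/T).
\]
By Lemma~\ref{lem:weights}(c) and \eqref{eq:lln},
\[
\sum_{s<t\le t_1}\rho_tW_t^{-2}\le T^{-1}\big(\bar V_l/M+o_p(1)\big).
\]
H\"older's inequality gives $\sum\rho_tW_t\ge(\sum\rho_t)^{3/2}(\sum\rho_tW_t^{-2})^{-1/2}$ on the same range. Hence
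\[
T^{-1/2}\sum_{s<t\le t_1}\rho_tW_t\ge(1/M-2\eta)^{3/2}(\bar V_l/M)^{-1/2}-o_p(1).
\]
Sum over $l$ and let $\eta\to0$.

(b) Lemma~\ref{lem:weights} applies to each copy, with $\rho_t$ and $\Xi_t$ set to zero outside its cell. Adding the conclusions over the $M$ copies gives
\[
\|W_t\|\le w,\qquad\sum W_t^2\Xi_t\pto1,\qquad\Gamma=Mn^{\gamma-1/2}+\sum\rho_tW_t .
\]
Apart from predictability, these are the only properties of the weights used to prove normality in Steps 1, 2 and 4.

Let $f_l=|\cC_l|/T$. By Lemma~\ref{lem:weights}(d) and \eqref{eq:lln}, copy $l$ contributes at least
\[
(f_l+o(1))^{3/2}\big(f_l\bar V_l+o_p(1)\big)^{-1/2}
\]
to $\Gamma/\sqrt T$. On $\{f_l\ge\eta\}$ this equals $f_l\bar V_l^{-1/2}+o_p(1)$. Each remaining cell contributes at most $\eta c^{-1/2}$ to $s(\cC)$. Let $\eta\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

(a) With probability at least $\exp(-2\sum_t\epsilon_t)>0$, arm~1 is never played. On this event the law of the data does not depend on $\theta$.

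(b) Let $X\in\{0,1\}$ with $\PP(X=1)=1/(10n)$, and let $Y(2)=0$. The policy plays arm~1 with probability $1/2$ if $X=0$ and with probability $n/T$ if $X=1$. Under the first law, $Y(1)$ is a fair sign independent of $X$. The second law is the same, except that $Y(1)=(10n)^{1/p}$ when $X=1$. The two means are $0$ and $(10n)^{-(1-1/p)}$.

Let $E$ be the event that no round has $X_t=A_t=1$. Then $\PP(E)\ge0.9$, and the two laws of the log agree on $E$. Under the first law, therefore, $E$ occurs and the interval contains both means with probability at least $0.9-0.1-0.1-o(1)$.

Let $N$ be the number of plays of arm~1. On $E$, with $R\ge1$, the estimator $\hat\theta^Z$ is the mean of $N$ signs, and $\hat V^Z\le1/N$. Finally, $N\ge T/3$ with probability tending to one. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Draw $\theta$ uniformly from $[-1,1]$. Let $N_i$ and $\bar Y_i$ be the number and the mean of the arm~1 outcomes in block $i$, and put $U_i=\sqrt{N_i}(\bar Y_i-\theta)$. If $N_i=0$, an event of vanishing probability, let $U_i$ be an auxiliary standard normal variable. Under any step design, the $U_i$ are independent standard normal variables, independent of $\theta$ and of the counts. Define
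\[
U=k^{-1/2}\sum_iU_i,\qquad E=\{|U|\le z\},\qquad F=\{\theta\in\cI_T\}.
\]
Write $\PP_j$ for the law under $\br^{(j)}$, and put $\sigma_j=\sigma(\br^{(j)})$. The theorem follows by applying the next claim for $j=1,\dots,k$ in turn.

\medskip\noindent\emph{Claim.} Suppose that either $j=1$ or $\PP_{j-1}(E\triangle F)\to0$. If $\cI_T$ has scale at most $s\le\sigma_j$ under $\br^{(j)}$, then $s=\sigma_j$ and $\PP_j(E\triangle F)\to0$.

\paragraph{Step 1: Conditional coverage.} Let $\cG$ be generated by $\theta$ and the first $j-1$ blocks, including any auxiliary $U_i$. Put $e=\PP_j(E\mid\cG)$ and $f=\PP_j(F\mid\cG)$, so that $\EE e=1-\alpha$. We show that
\begin{equation}\label{eq:cond}
\EE(e-f)_+\to0 .
\end{equation}
For $j=1$ this is immediate from honesty.

For $j\ge2$, the laws $\PP_j$ and $\PP_{j-1}$ agree on $\cG$, and $e=\PP_{j-1}(E\mid\cG)$. Hence $f'=\PP_{j-1}(F\mid\cG)$ satisfies $\EE|f'-e|\to0$. For each $\theta$, consider the policy that follows the common first $j-1$ blocks and then continues with whichever design has the smaller conditional coverage. It belongs to $\Pi$, so honesty gives $\liminf\EE\min(f,f')\ge1-\alpha$. Since $\EE(e-f)_+=1-\alpha-\EE\min(e,f)$, \eqref{eq:cond} follows.

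\paragraph{Step 2: Change of measure.} Let $\kappa_i=(r_j/r_i)^{1/2}$ for $i<j$, and $\kappa_i=1$ otherwise. Define
\[
\frac{d\QQ}{d\PP_j}=\prod_{i<j}\kappa_i^{1/2}\exp\{-(\kappa_i-1)U_i^2/2\}.
\]
This density is positive and $\cG$-measurable, and its law does not depend on $T$. Thus $\QQ$ and $\PP_j$ are mutually contiguous, and \eqref{eq:cond} gives
\begin{equation}\label{eq:tilt}
\liminf_T\{\QQ(F)-\QQ(E)\}\ge0 .
\end{equation}

Under $\QQ$, $\theta$ is still uniform. Given $\theta$ and positive counts, the $\bar Y_i$ are independent $\cN(\theta,1/(\kappa_iN_i))$ variables, and the rest of the log carries no further information on $\theta$. The posterior of $\theta$ is therefore $\cN(\theta^\circ,1/\sum_i\kappa_iN_i)$ restricted to $[-1,1]$, where
\[
\theta^\circ=\frac{\sum_i\kappa_iN_i\bar Y_i}{\sum_i\kappa_iN_i}.
\]
We have $\kappa_iN_i/T\pto(r_jr_i^{(j)})^{1/2}/k$ and $\kappa_i(N_i/T)^{1/2}\pto(r_j/k)^{1/2}$. It follows that
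\begin{equation}\label{eq:center}
\sqrt T(\theta^\circ-\theta)=\sigma_jU+o_p(1).
\end{equation}
Moreover, the posterior of $\sqrt T(\theta-\theta^\circ)$ converges in total variation, in probability, to $\nu=\cN(0,\sigma_j/\sqrt{r_j})$. Consequently,
\[
\QQ(E)\to\nu([-z\sigma_j,z\sigma_j]),\qquad \QQ(F)=\EE_\QQ\,\nu\big(\sqrt T(\cI_T-\theta^\circ)\big)+o(1).
\]

Among intervals of length at most $2zs$, the $\nu$-measure is maximized only by $[-zs,zs]$, and near-maximizers have endpoints near $\pm zs$. Thus \eqref{eq:tilt} forces $s=\sigma_j$. It also forces the endpoints of $\sqrt T(\cI_T-\theta^\circ)$ to converge to $\pm z\sigma_j$ in $\QQ$-probability, and hence in $\PP_j$-probability. Together with \eqref{eq:center}, this gives $\PP_j(E\triangle F)\to0$. \qed

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:weights}}

Put $\lambda_t=\rho_t/u_t$, so that $\rho_t\le\lambda_t\le1/(10m)$. Define
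\[
S_t=B_{t-1}^{-\top}P_tB_{t-1}^{-1},\qquad F_t=(1-\lambda_t)I+\lambda_tS_t,\qquad R_t=B_t^{-\top}Q_tB_t^{-1}.
\]
By induction, $P_t$, $Q_t$, $S_t$, $F_t$ and $R_t$ are positive definite and $B_t$ is invertible. We have $R_0=I$, and
\begin{gather*}
W_t=S_tB_{t-1},\qquad B_t=F_tB_{t-1},\qquad S_t=R_{t-1}+m\rho_tI,\\
F_tR_tF_t=B_{t-1}^{-\top}Q_tB_{t-1}^{-1}\preceq S_t .
\end{gather*}
Within a single step we drop the index from $\lambda$, $\rho$, $S$ and $F$.

\paragraph{Step 1: $\|R_t\|\le b:=2\sqrt m$.} Suppose $\|R_{t-1}\|\le b$. Then $R_t\preceq F^{-1}SF^{-1}$. The latter matrix has eigenvalues $x/(1-\lambda+\lambda x)^2$, where $x\in(0,b+m\rho]$ is an eigenvalue of $S$. There are three cases.
\begin{itemize}
\item If $x\le1$, this is at most $(1-\lambda)^{-2}\le b$.
\item If $1<x\le b$, it is at most $x\le b$.
\item If $x>b$, it is at most $(b+m\rho)/(1+\rho(b-1))\le b$, because $m\le b(b-1)$.
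\end{itemize}
This completes the induction. It follows that $\|S_t\|\le3\sqrt m$ and $\rho_t\|S_t\|/u_{t-1}\le1$. In particular, $\lambda_t\|S_t\|\le1$.

\paragraph{Step 2: Proof of (a).} Let $\kappa_t=\tau^{-2}\prod_{s\le t}(1+5m\lambda_s^2)$. We show by induction that $Q_t\preceq\kappa_tI$ and $B_t^\top B_t\preceq\kappa_tI$. This holds at $t=0$. Assume it at $t-1$, and write $\kappa=\kappa_{t-1}\ge\tau^{-2}$. Then $P_t\preceq\kappa(1+m\rho)I$, so
\[
Q_t^{-1}\succeq\kappa^{-1}\{(1+m\rho)^{-1}+m\rho\}I\succeq\kappa^{-1}I .
\]
Next, $F^2\preceq(1-\lambda)^2I+\{2\lambda(1-\lambda)+\lambda^2\|S\|\}S$, and $B_{t-1}^\top SB_{t-1}=P_t$. Hence
\begin{align*}
B_t^\top B_t&\preceq\kappa\big[(1-\lambda)^2+\{2\lambda(1-\lambda)+\lambda^2\|S\|\}(1+m\rho)\big]I\\
&\preceq\kappa(1+3\sqrt m\lambda^2+3m\lambda^2)I\preceq\kappa_tI .
\end{align*}

Since $\rho_t/u_t^2\le1/u_{t-1}-1/u_t$, we have $\sum_t\lambda_t^2\le\max_t\rho_t/u_0\le1/(10m)$. Thus $\kappa_t\le2\tau^{-2}$, and
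\begin{equation}\label{eq:BP}
\|B_t\|^2\le2\tau^{-2},\qquad\|P_t\|\le3\tau^{-2}.
\end{equation}
Finally, $W_t^\top W_t=B_{t-1}^\top S^2B_{t-1}\preceq\|S\|P_t\preceq9\sqrt m\,\tau^{-2}I$.

\paragraph{Step 3: Proof of (b).} Put $\ell=\log(2/u_0)>1$. By \eqref{eq:BP}, $\prod_t\det F_t=\det B_N/\det B_0\le2^{q/2}$. Now
\[
F_t=\frac{u_{t-1}}{u_t}\Big(I+\frac{\rho_t}{u_{t-1}}S_t\Big),
\]
and $\log(1+x)\ge x/2$ on $[0,1]$. Taking logarithms of determinants gives $\sum_t\lambda_t\tr S_t\le2q\ell$. Also $\sum_t\lambda_t\le\log(u_N/u_0)\le\ell$.

Since $\|F_t-I\|\le\lambda_t(1+\tr S_t)$ and $\|F_t\|\le2$, Step~1 gives
\[
\sum_t\|F_tR_tF_t-R_t\|\le6\sqrt m\sum_t\lambda_t(1+\tr S_t)\le18q\ell\sqrt m .
\]
Define $M_t=(S_t-F_tR_tF_t)/m$. Using $S_t=R_{t-1}+m\rho_tI$ and telescoping,
\[
\sum_tM_t=(u_N-u_0)I+\frac{R_0-R_N}{m}+\frac1m\sum_t(R_t-F_tR_tF_t).
\]
Hence $\|\sum_tM_t-(u_N-u_0)I\|\le\varepsilon$.

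Let $E_t=mP_t^{1/2}\Xi_tP_t^{1/2}$ and $C_t=B_{t-1}^{-\top}P_t^{1/2}$. Then $Q_t=P_t^{1/2}(I+E_t)^{-1}P_t^{1/2}$, so
\[
mM_t=C_tE_t(I+E_t)^{-1}C_t^\top,\qquad mW_t\Xi_tW_t^\top=C_tE_tC_t^\top .
\]
By \eqref{eq:BP}, $\|E_t\|\le\beta$. Therefore $M_t\preceq W_t\Xi_tW_t^\top\preceq(1+\beta)M_t$, and summing over $t$ proves (b).

\paragraph{Step 4: Proof of (c).} The matrices $R_{t-1}$ and $S_t$ commute, and $R_{t-1}\preceq S_t$. So
\[
R_{t-1}^{-1}-S_t^{-1}=m\rho_tR_{t-1}^{-1}S_t^{-1}\succeq m\rho_tS_t^{-2}.
\]
Multiply on the left by $B_{t-1}^{-1}$ and on the right by $B_{t-1}^{-\top}$. This gives $Q_{t-1}^{-1}-P_t^{-1}\succeq m\rho_t(W_t^\top W_t)^{-1}$. Since $P_t^{-1}=Q_t^{-1}-m\Xi_t$, we obtain
\[
\rho_t(W_t^\top W_t)^{-1}\preceq\Xi_t+(mQ_{t-1})^{-1}-(mQ_t)^{-1}.
\]
Summing over $s<t\le s'$ proves (c).

\paragraph{Step 5: Proof of (d).} Apply the convexity of $x\mapsto x^{-2}$ to each eigenvalue of $S_t$. This gives $u_tF_t^{-2}\preceq u_{t-1}I+\rho_tS_t^{-2}$. Multiplying by $B_{t-1}^{-1}$ and $B_{t-1}^{-\top}$ as before,
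\[
u_t(B_t^\top B_t)^{-1}\preceq u_{t-1}(B_{t-1}^\top B_{t-1})^{-1}+\rho_t(W_t^\top W_t)^{-1}.
\]
Iterate, and apply (c) with $s=0$. \qed

\subsection{Proof of Lemma~\ref{lem:pilot}}

Let sums run over $t\le T_0$ for the pilot and over $t\le T$ for the full sample. Put $b=\sum\rho_t\ge1/\log n$, $\bar Z(\theta)=b^{-1}\sum\rho_tZ_t(\theta)$ and $a_n=n^{-1/2}\log n$.

On $\Theta$, both $\|Z_t(\theta)\|$ and $\|\nabla Z_t(\theta)\|$ are $\lesssim\Lambda_t$. By \eqref{eq:mom} and the orthogonality of martingale differences, $\bar Z(\theta)-G(\theta)=O_p(a_n)$ for each $\theta$, and $\nabla\bar Z(\theta^*)-J=O_p(a_n)$. The function $G$ is Lipschitz on $\Theta$. So is $\bar Z$, with constant $b^{-1}\sum\rho_t\phi(X_t,Y_t)/\pi_t$, which has bounded mean. A finite net therefore gives $\sup_\Theta\|\bar Z-G\|\pto0$.

A minimizer $\check\theta$ satisfies $\|\bar Z(\check\theta)\|\le\|\bar Z(\theta^*)\|=O_p(a_n)$. Hence $G(\check\theta)\pto0$, and $\check\theta-\theta^*\pto0$ by Assumption~\ref{a:sep}.

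Within distance $r_0$ of $\theta^*$, the second derivatives of $\bar Z$ are bounded by $b^{-1}\sum\rho_t\Phi(X_t,Y_t)/\pi_t=O_p(1)$. Taylor's theorem gives
\[
\bar Z(\check\theta)-\bar Z(\theta^*)=(J+o_p(1))(\check\theta-\theta^*),
\]
so $\check\theta-\theta^*=O_p(a_n)$. The same derivative bound gives $\nabla\bar Z(\check\theta)-J=O_p(a_n)$. \qed

\subsection{Proof of Lemma~\ref{lem:qv}}

Choose $\kappa\to0$ so slowly that $\kappa^{2-p}\sum_t\EE\|\eta_t\|^p\to0$. Then $\sum_t\EE\|\eta_t\|^21_{\{\|\eta_t\|>\kappa\}}\to0$. We may therefore replace $\eta_t$ by $\eta_t'=\eta_t1_{\{\|\eta_t\|\le\kappa\}}$ in both the realized and the predictable sums.

Fix $y>0$, and stop at the first time that $\sum_{s\le t}\|\eta_s'\|^2>y$. Consider the stopped martingale with increments $\eta_t'\eta_t'^\top-\EE[\eta_t'\eta_t'^\top\mid\mathcal F_{t-1}]$. Its expected squared Frobenius norm is at most the expectation of the stopped sum of $\|\eta_t'\|^4$, which is at most $\kappa^2(y+\kappa^2)\to0$. Since $\sum_t\|\eta_t\|^2=O_p(1)$, the probability of stopping is arbitrarily small for large $y$. \qed

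\end{document}
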